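\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\rmax}{\widetilde{\max}}
\DeclareMathOperator{\wid}{width}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Conv}{Conv}
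\DeclareMathOperator{\Int}{Int}

\title[Relative Gromov widths of toric fibers]
{Relative Gromov widths of Lagrangian fibers of toric Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D12, 53D20, 14C20, 52B20}
\keywords{Relative Gromov width, Toric Fano manifold, Seshadri constant, Ewald's conjecture}

\begin{document}

\begin{abstract}
We determine the relative Gromov width of every Lagrangian fiber of a toric Fano manifold, in any dimension and for any K\"ahler class: it is twice the lattice distance to the boundary of the moment polytope.
In particular, a monotone toric manifold with $[\omega]=c_1$ has Gromov width at least $2$.
This bound was known as a consequence of Ewald's conjecture. We replace that conjecture by an averaged version, which we prove.
\end{abstract}

\maketitle

\section{Introduction}

For $c>0$, let $B(c)=\{z\in\C^n\mid \pi\abs{z}^2<c\}$ be the standard symplectic ball of capacity $c$.
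Let $T$ be a closed Lagrangian submanifold of a $2n$-dimensional symplectic manifold $X$.
A symplectic embedding $\iota:B(c)\to X$ is \emph{relative to $T$} if $\iota^{-1}(T)=B(c)\cap\R^n$.
The \emph{relative Gromov width} of $T$ is
\[
w_G(X,T)=\sup\{c\mid B(c)\text{ has a symplectic embedding into $X$ relative to $T$}\}.
\]
It was introduced by J.-F.~Barraud and O.~Cornea \cite{BaC}.
Dropping the condition on $T$ gives the usual Gromov width $w_G(X)$, so that $w_G(X,T)\leq w_G(X)$.

\vspace{2mm}
We consider these invariants for toric manifolds.
Fix dual lattices $M$ and $N$ of rank $n$, and let
\begin{equation}\label{eq_P}
P=\{u\in M_\R\mid \ell_i(u)\coloneqq\pair{u}{v_i}+a_i\geq0\text{ for }1\leq i\leq r\}
\end{equation}
be an $n$-dimensional polytope, where $v_1,\dots,v_r\in N$ are the primitive inner normal vectors of the facets and $a_i\in\R$.
We assume that $P$ is \emph{Delzant}: at each vertex, the normal vectors of the facets containing it form a basis of $N$.
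Let $(X_P,\omega_P)$ be the associated symplectic toric manifold, normalized so that the area of the sphere over an edge is the lattice length of the edge.
The fiber $T_p$ of the moment map over $p\in\Int P$ is a Lagrangian torus.
We write
\[
\delta(p)=\min_{1\leq i\leq r}\ell_i(p)
\]
for the lattice distance from $p$ to the boundary of $P$.
The polytope $P$ is called \emph{monotone} if $a_i=1$ for all $i$.
In this case $[\omega_P]=c_1(X_P)$, and $T_0$ is the monotone fiber.

Holomorphic discs give upper bounds for relative Gromov widths.
P.~Biran and O.~Cornea \cite{BC1} showed in this way that the Clifford torus in $\PP^n$ has width at most $2/(n+1)$ when a line has area $1$, and L.~Buhovsky \cite{Bu} constructed balls which show that this is sharp.
The same method gives $w_G(X_P,T_0)\leq2$ for every monotone polytope $P$.
The problem is then whether this bound is always sharp, or at least whether $w_G(X_P)\geq2$.

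The standard explicit constructions of such balls (see \cite{Bu,LMS}) require a cross-polytope $\Conv(\pm e_1,\dots,\pm e_n)\subset P$, where $e_1,\dots,e_n$ is a basis of $M$.
The existence of such a basis for every monotone polytope is a conjecture of G.~Ewald \cite{Ew} from 1988.
It is still open; see \cite{CPS,Tu} for partial results and \cite{Mc} for its role in symplectic topology.
A.~Marinkovi\'c and M.~Pabiniak \cite[Section 5]{MaP} derived lower bounds for Gromov widths from this conjecture.
Their bounds are unconditional for $n\leq8$, where the conjecture was checked by M.~\O bro with a computer.

We solve the problem in all dimensions, and we treat non-monotone K\"ahler classes and fibers as well.

\begin{thm}\label{thm_main}
Let $P$ be a Delzant polytope and $p\in\Int P$. Assume that
\begin{enumerate}
\item[(a)] $X_P$ is Fano, or
\item[(b)] every edge of $P$ has lattice length at least $\delta(p)$.
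\end{enumerate}
Then
\[
w_G(X_P,T_p)=2\delta(p).
\]

In particular, $w_G(X_P,T_0)=2$ for every monotone polytope $P$.
\end{thm}

The formula can fail when neither (a) nor (b) holds (Example \ref{ex_cubic}).
The new part of the theorem is the inequality $\geq$.
For $\leq$ we follow the usual method of holomorphic discs.
This needs only classical arguments for the monotone fiber, while for general fibers we use Fukaya's filtered $A_\infty$ algebra \cite{Fu}.

In terms of \eqref{eq_P}, Ewald's conjecture asks for a basis with $\abs{\pair{e_j}{v_i}}\leq1$ for all $i,j$.
We do not prove this.
Our substitute says that these inequalities can be achieved on average over $i$, for any prescribed weights.

\begin{thm}\label{thm_average}
Let $P$ be a Delzant polytope as in \eqref{eq_P} and $\rho>0$.
Assume that $a_i\geq\rho$ for all $i$ and that every edge of $P$ has lattice length at least $\rho$.
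Then for any real numbers $d_1,\dots,d_r\geq0$, there exists a basis $e_1,\dots,e_n$ of $M$ such that
\[
\rho\sum_{i=1}^r d_i\abs{\pair{e_j}{v_i}}\leq\sum_{i=1}^r d_ia_i\qquad\text{for all }1\leq j\leq n.
\]
\end{thm}

The assumption holds with $\rho=1$ for any Delzant lattice polytope with the origin in its interior, and so for any monotone polytope.
Although the basis depends on the weights, this theorem is enough to bound the Seshadri constant of the toric variety of $P\cap(-P)$, because that constant can be estimated one curve at a time.
The balls are then obtained from sections of line bundles.

We also obtain two results on the usual Gromov width.

\begin{cor}\label{cor_fano}
If $X_P$ is Fano, then $w_G(X_P)\geq2\max_{p\in\Int P}\delta(p)$.
In particular, $w_G(X_P)\geq2$ for every monotone polytope $P$, and equality holds if $P$ has two parallel facets.
\end{cor}

Recall that the lattice width $\wid(P)$ is the smallest length of the interval $\pair{P}{v}\subset\R$ for $v\in N\setminus\{0\}$.
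G.~Averkov, J.~Hofscheier and B.~Nill \cite{AHN} proved that the toric manifold of a Delzant lattice polygon has Gromov width $1$ exactly when the polygon has lattice width $1$.
This extends to all dimensions:

\begin{cor}\label{cor_gap}
Let $P$ be a Delzant lattice polytope.
Then $w_G(X_P)=1$ if $\wid(P)=1$, and $w_G(X_P)\geq2$ otherwise.
\end{cor}

\vspace{2mm}
Section \ref{sec_pre} gives a lower bound for $w_G(X_P,T_p)$ by Seshadri constants and an upper bound by holomorphic discs.
Theorems \ref{thm_main} and \ref{thm_average} are proved in Section \ref{sec_proof}, and the two corollaries in Section \ref{sec_absolute}.
All varieties are complex.
A \emph{symmetric convex body} is a compact convex set $K\subset M_\R$ with non-empty interior such that $K=-K$.

\section{Preliminaries}\label{sec_pre}

We begin with a description of Seshadri constants which only involves the open orbit.
Let $\TT=N\otimes_\Z\C^\times$, and write $\chi^u$ for the character of $\TT$ given by $u\in M$.
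Let $C\subset\TT$ be a closed irreducible curve, and let $\tilde C$ be its smooth projective model.
Each $x\in\tilde C$ defines $w_x\in N$ by
\[
\pair{u}{w_x}=\ord_x(\chi^u)\qquad(u\in M),
\]
and $w_x=0$ for all but finitely many $x$.
For a symmetric convex body $K$ with support function $h_K(w)=\max_{u\in K}\pair{u}{w}$, we set
\begin{equation}\label{eq_seshadri}
\ep(K)=\inf_{C}\frac{\sum_{x\in\tilde C}h_K(w_x)}{\mult_1(C)},
\end{equation}
where $C$ runs over such curves through the identity $1\in\TT$.
Clearly $\ep(K)$ is monotone under inclusion, and $\ep(\lambda K)=\lambda\ep(K)$ for $\lambda>0$.

Suppose that $K=Q$ is a lattice polytope, and let $(X_Q,L_Q)$ be the corresponding polarized toric variety, which may be singular.
Since $L_Q$ is generated by the sections $\chi^u$ with $u\in Q\cap M$, its degree on $\tilde C$ is
\[
-\sum_x\min_{u\in Q}\pair{u}{w_x}=\sum_xh_Q(w_x).
\]
Hence $\ep(Q)$ is the Seshadri constant of $L_Q$ at the smooth point $1\in X_Q$ (see \cite[Chapter 5]{La}).
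By scaling, the same is true for a rational polytope $Q$.

\begin{lem}\label{lem_criterion}
Let $K$ be a symmetric convex body and $\rho>0$.
Assume that for any finite sequence $w_1,\dots,w_s\in N$, there exists a basis $e_1,\dots,e_n$ of $M$ such that
\[
\rho\sum_{k=1}^s\abs{\pair{e_j}{w_k}}\leq\sum_{k=1}^sh_K(w_k)\qquad\text{for all }1\leq j\leq n.
\]
Then $\ep(K)\geq2\rho$.
\end{lem}

\begin{proof}
Let $C$ be a curve through $1$, and apply the assumption to the nonzero $w_x$.
Since $\chi^{e_1},\dots,\chi^{e_n}$ are coordinates on $\TT$, some $\chi^{e_j}$ is non-constant on $C$.
Let $D$ be the degree of $\chi^{e_j}:\tilde C\to\PP^1$.
Counting zeros and poles, we have $2D=\sum_x\abs{\pair{e_j}{w_x}}$.
On the other hand, $\chi^{e_j}-1$ vanishes at $1\in\TT$, so it has at least $\mult_1(C)$ zeros on $\tilde C$, counted with multiplicity.
Thus
\[
\sum_xh_K(w_x)\geq2\rho D\geq2\rho\mult_1(C).\qedhere
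\]
\end{proof}

\begin{rem}\label{rem_ito}
Estimating toric Seshadri constants by projections of the torus goes back to A.~Ito \cite{It1}.
By \cite[Lemma 4.6]{AI} and its generalization \cite[Corollary 2.3]{It2}, if a polytope $P$ contains a translate of each segment $[0,\lambda e_j]$ for a basis $e_1,\dots,e_n$ of $M$, then its Seshadri constant at $1$ is at least $\lambda$, and $w_G(X_P)\geq\lambda$ when $P$ is Delzant.
It is pointed out in \cite{It2} that the segments need not have a common point.
We use this freedom too.
However, these results do not apply directly to the body $P\cap(-P)$, since the segments which we find in Section \ref{sec_proof} need not lie in it.
\end{rem}

The next proposition is a real version of the bound of Gromov widths by Seshadri constants due to D.~McDuff and L.~Polterovich \cite{McP}.
The proof uses the familiar gluing of K\"ahler potentials, as in \cite{WN}, carried out equivariantly and inside the open orbit.
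For real symplectic blow-ups in general, see \cite{Ri}.

\begin{prop}\label{prop_lower}
Let $P$ be a Delzant polytope, $p\in\Int P$, and $K$ be a symmetric convex body with $p+K\subset P$.
Then $w_G(X_P,T_p)\geq\ep(K)$.
\end{prop}

\begin{proof}
We identify $M=N=\Z^n$ and $\TT=\C^n/\Z^n$, with coordinates $z=x+iy$ and $\chi^u=e^{2\pi i\pair{u}{z}}$.
The identity of $\TT$ is now $0$.
The involution $\sigma(z)=\bar z$ has the fixed locus $S=\{y=0\}=\R^n/\Z^n$.
By action-angle coordinates, it suffices to embed $B(c)$ into
\[
\Bigl(S\times\Int K,\ \sum_jdx_j\wedge d\xi_j\Bigr)
\]
relative to $S\times\{0\}$, for any $0<c<\ep(K)$.

We use $d^c=\frac{i}{4\pi}(\bar\partial-\partial)$, so that $dd^c(\pi\abs{z}^2)$ is the standard symplectic form.
Fix a smooth convex function $\kappa$ on $\R$ with $\kappa(a)=\abs{a}/2$ for $\abs{a}\geq1$, and set
\[
\rmax(a,b)=\frac{a+b}{2}+\kappa(a-b).
\]
This equals $\max\{a,b\}$ if $\abs{a-b}\geq1$.
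It is convex, and its partial derivatives are nonnegative with sum $1$.
Hence $\rmax$ of two smooth strictly plurisubharmonic (psh) functions is smooth and strictly psh.

\vspace{2mm}
\noindent\emph{Step 1: a K\"ahler model.}
Choose a symmetric rational polytope $Q$ and $\lambda>1$ such that $\lambda Q\subset K$ and $\ep(Q)>c$.
Set
\[
\psi(y)=\log\sum_{u}e^{4\pi\lambda\pair{u}{y}},
\]
where $u$ runs over the vertices of $Q$.
This function is even, has positive definite Hessian, and satisfies $\psi\geq4\pi\lambda h_Q$.
The map $\xi=\frac1{4\pi}\nabla\psi$ is an open embedding of $\R^n$ into $\Int(\lambda Q)$ with $\xi(0)=0$, and $dd^c\psi=\sum_jdx_j\wedge d\xi_j$.
Thus it is enough to embed $B(c)$ into $(\TT,dd^c\psi)$ relative to $S$.

\vspace{2mm}
\noindent\emph{Step 2: a potential with a pole.}
Take a rational number $t$ with $c<t<\ep(Q)$.
Let $\varpi$ be the blow-up of $X_Q$ at the identity, with exceptional divisor $E$.
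Then $\varpi^*L_Q-tE$ is ample, so $k(\varpi^*L_Q-tE)$ is a base point free Cartier divisor for some integer $k>0$ such that $kQ$ is a lattice polytope and $kt\in\Z$.
Its sections form the space $V$ of linear combinations of $\chi^u$ $(u\in kQ\cap M)$ which vanish to order at least $kt$ at $0$.
In particular, the elements of $V$ have no common zero on $\TT\setminus\{0\}$.

For $f\in V$, set $f^*=\overline{f\circ\sigma}$.
Since $(\chi^u)^*=\chi^{-u}$ and $Q=-Q$, we have $f^*\in V$.
For a basis $\{f_\alpha\}$ of $V$, the function
\[
\varphi=\frac1k\log\sum_\alpha\bigl(\abs{f_\alpha}^2+\abs{f_\alpha^*}^2\bigr)
\]
is $\sigma$-invariant, smooth and psh on $\TT\setminus\{0\}$.
It satisfies $\varphi\leq t\log\abs{z}^2+O(1)$ near $0$, and $\varphi\leq4\pi h_Q(y)+O(1)$ on $\TT$.
Choose $0<\eta<1$ with $t_1\coloneqq(1-\eta)t>c$, and set $\varphi_1=(1-\eta)\varphi+\eta\psi$.
Then $\varphi_1$ is strictly psh on $\TT\setminus\{0\}$, and
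\begin{equation}\label{eq_growth}
\varphi_1\leq t_1\log\abs{z}^2+O(1)\ \text{ near }0,\qquad
\varphi_1-\psi\to-\infty\ \text{ as }\abs{y}\to\infty.
\end{equation}

\vspace{2mm}
\noindent\emph{Step 3: inserting a ball.}
We regard $\{\abs{z}\leq1/4\}$ as a subset of $\TT$.
Fix $s$ with $c<s<t_1$.
Choose a constant $A$ such that the functions $g_\tau=s\log(\abs{z}^2+\tau)-A$ satisfy
\[
g_\tau<\varphi_1-1\quad\text{on }\{1/5\leq\abs{z}\leq1/4\}\quad\text{for all }0<\tau\leq1.
\]
By \eqref{eq_growth} and $s<t_1$, there exists $0<R<1/5$ such that
\[
g_\tau\geq s\log\abs{z}^2-A>\varphi_1+1\quad\text{on }\{0<\abs{z}\leq R\}\quad\text{for all }0<\tau\leq1.
\]
Now fix $\tau$ so small that $sR^2/(R^2+\tau)\geq c$.
Define $\varphi_2$ to be $g_\tau$ on $\{\abs{z}\leq R\}$, to be $\rmax(\varphi_1,g_\tau)$ on $\{0<\abs{z}\leq1/4\}$, and to be $\varphi_1$ elsewhere.
By the two inequalities above, $\varphi_2$ is well defined, smooth and strictly psh on $\TT$.
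Finally, choose $A'$ with $\psi-A'<\varphi_2-1$ on $\{\abs{z}\leq R\}$, and set
\[
\Phi=\rmax(\varphi_2,\psi-A').
\]
This function is smooth, strictly psh and $\sigma$-invariant.
It equals $g_\tau$ on $\{\abs{z}\leq R\}$, and by \eqref{eq_growth} it equals $\psi-A'$ outside a compact set.

The form $dd^cg_\tau$ is a rescaled Fubini--Study form.
It is the pullback of the standard form by
\[
z\mapsto\sqrt{\frac{s}{\pi(\abs{z}^2+\tau)}}\;z,
\]
which commutes with conjugation and maps $\{\abs{z}<R\}$ diffeomorphically onto $B(sR^2/(R^2+\tau))$.
Hence $B(c)$ embeds into $(\TT,dd^c\Phi)$ relative to $S$.

\vspace{2mm}
\noindent\emph{Step 4: Moser's argument.}
The $1$-form $\gamma=d^c(\psi-\Phi)$ has compact support, and $\omega_\theta=dd^c\Phi+\theta\,d\gamma$ is a K\"ahler form for $0\leq\theta\leq1$.
Since $\sigma$ is antiholomorphic and preserves $\Phi$ and $\psi$, we have $\sigma^*\gamma=-\gamma$ and $\sigma^*\omega_\theta=-\omega_\theta$.
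Therefore the vector field $Y_\theta$ defined by $\omega_\theta(Y_\theta,\cdot)=-\gamma$ is $\sigma$-invariant and has compact support.
Its time-one flow is a symplectomorphism $(\TT,dd^c\Phi)\to(\TT,dd^c\psi)$ commuting with $\sigma$, and so it maps $S$ onto $S$.
Composing with the embedding of Step 3 finishes the proof.
\end{proof}

We turn to the upper bound.
The argument is the standard one of \cite{BaC,BC1}.
For non-monotone fibers it rests on the invariance of the lowest order term of the $A_\infty$ structure, a principle which is also used in \cite{STV}.

\begin{prop}\label{prop_upper}
For any Delzant polytope $P$ and $p\in\Int P$, we have $w_G(X_P,T_p)\leq2\delta(p)$.
\end{prop}

\begin{proof}
Write $X=X_P$, $T=T_p$, $\delta=\delta(p)$, and suppose that $2\delta<c<w_G(X,T)$.
Take an embedding $\iota$ of a ball of capacity greater than $c$ relative to $T$, and a compatible almost complex structure $J$ which is standard on $\iota(B(c))$.
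Any non-constant $J$-holomorphic sphere, or disc with boundary on $T$, passing through $x=\iota(0)$ has area at least $c/2$ (see \cite[\S1.1.2]{BC1}).
Hence
\begin{equation}\label{eq_no_disc}
\text{no non-constant stable $J$-holomorphic disc of area $<c/2$ passes through $x$.}
\end{equation}

Let $J_0$ be the toric complex structure.
We recall the following from \cite{CO} and \cite[Theorem 11.1]{FOOO}.
The group $H_2(X,T;\Z)$ has a basis $\beta_1,\dots,\beta_r$ dual to the toric prime divisors.
The class $\beta_i$ has area $\ell_i(p)$, Maslov index $2$, and boundary $v_i\neq0$.
The moduli space of $J_0$-holomorphic discs of class $\beta_i$ with one boundary marked point is regular, and its evaluation map to $T$ is a diffeomorphism.
This map preserves orientations for the invariant spin structure of $T$.

A non-constant stable $J_0$-holomorphic disc has a non-constant component which meets $T$.
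This component lies in no toric divisor, so its class is $\sum_ik_i\beta_i$ with $k_i\geq0$.
It follows that the non-constant stable $J_0$-holomorphic discs of area at most $\delta$ with one boundary marked point are exactly the smooth discs in the classes $\beta_i$ with $\ell_i(p)=\delta$.

\vspace{2mm}
We first treat the case where all $\ell_i(p)$ are integer multiples of $\delta$, which includes the monotone fiber.
Fix $i$ with $\ell_i(p)=\delta$.
Now $\delta$ is the least positive area of a class in $H_2(X,T;\Z)$.
Thus, for any compatible almost complex structure, the discs of class $\beta_i$ are simple by Lazzarini's decomposition theorem \cite{Lz}, and no bubbling occurs in this class.
So the mod $2$ degree of the evaluation map is defined for generic almost complex structures, and by a cobordism argument it is equal to its value $1$ for $J_0$.
Approximating $J$ by generic structures and applying Gromov compactness, we obtain a $J$-holomorphic disc of area $\delta$ through $x$.
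This contradicts \eqref{eq_no_disc}.

\vspace{2mm}
In general, we use the following results of \cite[Sections 7, 8, 11]{Fu}.
Let $q$ be the Novikov variable.
For each compatible $J$, there is a filtered $A_\infty$ structure $\fm^J_k=\sum_\beta q^{\omega_P(\beta)}\fm^J_{k,\beta}$ modulo $q^{c/2}$ on the de Rham complex of $T$, with these properties.
\begin{enumerate}
\item $\fm^J_{1,0}=\pm d$, $\fm^J_{2,0}=\pm\wedge$, and $\fm^J_{k,0}=0$ for $k\neq1,2$.
\item For $\beta\neq0$, the operation $\fm^J_{k,\beta}$ is given by pulling forms back to an arbitrarily small perturbation of the moduli space of stable $J$-holomorphic discs of class $\beta$ with $k+1$ boundary marked points, and pushing forward by the evaluation at the $0$-th point.
\item There is a filtered $A_\infty$ homomorphism $\ff$ modulo $q^{c/2}$ from $\fm^{J_0}$ to $\fm^J$ such that $\ff_{0,0}=0$ and $\ff_{1,0}=\mathrm{id}$.
The form $\ff_{0,\beta}(1)$ has degree $1-\mu(\beta)$, where $\mu$ is the Maslov index.
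\end{enumerate}
Set $b=\ff_0(1)$.
Since all Maslov indices are even, $b$ is a sum of forms of odd degree.
The relation for $\ff$ with no inputs is
\begin{equation}\label{eq_A_infty}
\sum_{k\geq0}\fm_k^J(b,\dots,b)\equiv\ff_1\bigl(\fm_0^{J_0}(1)\bigr)\mod q^{c/2}.
\end{equation}
By the above description of $J_0$-holomorphic discs, the right hand side is $\pm\nu q^\delta\cdot1$ plus terms of higher order in $q$, where $\nu\geq1$ is the number of $i$ with $\ell_i(p)=\delta$.
On the left hand side, the terms with $\beta=0$ have degree at least $2$ by (1).
By \eqref{eq_no_disc}, (2) and the compactness of the moduli spaces, the terms with $\beta\neq0$ vanish near $x$ if the perturbations are small enough.
Comparing the degree $0$ parts of \eqref{eq_A_infty} at $x$, we get a contradiction since $\delta<c/2$.
\end{proof}

\section{Proofs of Theorems \ref{thm_main} and \ref{thm_average}}\label{sec_proof}

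The following lemma provides the segments which we need.
Geometrically, case (1) occurs when the normal bundle of the sphere over an edge has a summand of negative degree, and case (2) occurs when it has none.

\begin{lem}\label{lem_edge}
Let $P$ be a Delzant polytope all of whose edges have lattice length at least $\rho>0$.
Let $u$ be a vertex, and number the facets so that $\ell_1(u)=\dots=\ell_n(u)=0$.
Let $e_1,\dots,e_n$ be the basis of $M$ dual to $v_1,\dots,v_n$.
Fix $1\leq j\leq n$, and let $[u,u+le_j]$ be the edge at $u$ in the direction $e_j$.
Then at least one of the following holds, where $k$ ranges over $\{1,\dots,n\}\setminus\{j\}$.
\begin{enumerate}
\item For some $k$, both $u+\rho e_k$ and $u+\rho e_k+2\rho e_j$ belong to $P$.
\item There exist $i>n$ and integers $c_k\geq0$ such that $\ell_i+\ell_j+\sum_kc_k\ell_k$ is the constant function $l$.
\end{enumerate}
\end{lem}

\begin{proof}
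Let $u'=u+le_j$.
The facets containing $u'$ are those with indices $k\in\{1,\dots,n\}\setminus\{j\}$, and one more facet with an index $i>n$.
Their normal vectors form a basis of $N$, so $\pair{e_j}{v_i}=\pm1$.
Since $\ell_i(u)>0=\ell_i(u')$, we have $\pair{e_j}{v_i}=-1$ and $\ell_i(u)=l$.
Set $b_k=\pair{e_k}{v_i}\in\Z$.
The primitive edge vectors at $u'$ form the basis dual to $v_i$ and the $v_k$, that is, they are
\[
-e_j\quad\text{and}\quad e_k+b_ke_j\quad(k\neq j).
\]

Suppose that $b_k\geq1$ for some $k$.
By the assumption on the edges, $P$ contains the two points
\[
u+\rho e_k\quad\text{and}\quad u'+\rho(e_k+b_ke_j)=u+\rho e_k+(l+\rho b_k)e_j.
\]
Since $l+\rho b_k\geq2\rho$, (1) follows from convexity.

Otherwise $c_k\coloneqq-b_k\geq0$ for all $k$.
The affine function $\ell_i+\ell_j+\sum_kc_k\ell_k$ takes the value $l$ at $u$, and its linear part vanishes on $e_1,\dots,e_n$.
Thus (2) holds.
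\end{proof}

To prove Theorem \ref{thm_average}, we apply this lemma at a vertex chosen according to the weights.

\begin{proof}[Proof of Theorem \ref{thm_average}]
Set $w=\sum_{i=1}^rd_iv_i$, and let $u$ be a vertex at which $\pair{\cdot}{w}$ attains its minimum on $P$.
We use the notation of Lemma \ref{lem_edge} for this vertex.
Then
\begin{equation}\label{eq_vertex}
u=-\sum_{h=1}^na_he_h,\qquad\pair{e_h}{w}\geq0\quad(1\leq h\leq n).
\end{equation}

Fix $j$.
We claim that there exists $m\in M_\R$ with
\begin{equation}\label{eq_midpoint}
m\pm\rho e_j\in P,\qquad\pair{m}{w}\leq0.
\end{equation}
In case (1) of Lemma \ref{lem_edge}, take $m=u+\rho e_k+\rho e_j$.
In case (2), evaluating the constant function at the origin gives
\[
l=a_i+a_j+\sum_kc_ka_k\geq2\rho,
\]
and we take $m=u+\rho e_j$.
In both cases $m\pm\rho e_j\in P$.
Moreover, the coefficient of each $e_h$ in $m$ is at most $\rho-a_h\leq0$.
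Hence $\pair{m}{w}\leq0$ by \eqref{eq_vertex}, which proves the claim.

The first condition of \eqref{eq_midpoint} means that
\[
\rho\abs{\pair{e_j}{v_i}}\leq a_i+\pair{m}{v_i}\qquad\text{for all }1\leq i\leq r.
\]
Multiplying by $d_i$ and summing over $i$, we obtain
\[
\rho\sum_id_i\abs{\pair{e_j}{v_i}}\leq\sum_id_ia_i+\pair{m}{w}\leq\sum_id_ia_i.\qedhere
\]
\end{proof}

\begin{cor}\label{cor_seshadri}
Under the assumption of Theorem \ref{thm_average}, we have $\ep(P\cap(-P))\geq2\rho$.
\end{cor}

\begin{proof}
The symmetric convex body $K=P\cap(-P)$ is defined by $\abs{\pair{u}{v_i}}\leq a_i$ for $1\leq i\leq r$.
By linear programming duality,
\[
h_K(w)=\min\Bigl\{\sum_ia_i\abs{t_i}\ \Big|\ t_i\in\R,\ w=\sum_it_iv_i\Bigr\}.
\]
Given $w_1,\dots,w_s\in N$, choose expressions $w_k=\sum_it_{ki}v_i$ which attain this minimum, and set $d_i=\sum_k\abs{t_{ki}}$.
The basis given by Theorem \ref{thm_average} for these weights satisfies
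\[
\rho\sum_k\abs{\pair{e_j}{w_k}}\leq\rho\sum_id_i\abs{\pair{e_j}{v_i}}\leq\sum_id_ia_i=\sum_kh_K(w_k)
\]
for all $j$.
Hence Lemma \ref{lem_criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
After a translation, we may assume $p=0$.
Then $\delta\coloneqq\delta(0)=\min_ia_i$.
By Propositions \ref{prop_lower} and \ref{prop_upper}, it suffices to find a symmetric convex body $K\subset P$ with $\ep(K)\geq2\delta$.

In case (b), Corollary \ref{cor_seshadri} with $\rho=\delta$ shows that $K=P\cap(-P)$ has this property.

In case (a), consider the anticanonical polytope
\[
P_0=\{u\in M_\R\mid\pair{u}{v_i}\geq-1\text{ for }1\leq i\leq r\}.
\]
Since $X_P$ is a smooth Fano variety, $P_0$ is a lattice polytope with the same normal fan as $P$.
Hence Corollary \ref{cor_seshadri} applies to $P_0$ with $\rho=1$.
As $a_i\geq\delta$ for all $i$, we have $\delta P_0\subset P$.
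Thus we can take $K=\delta(P_0\cap(-P_0))$.

For the last statement, note that a monotone polytope satisfies (a) and $\delta(0)=1$.
\end{proof}

\begin{rem}
Let $P$ be an arbitrary Delzant polytope, and let $l(P)$ be the smallest lattice length of an edge.
The proof of case (b), with $\rho=\min\{\delta(p),l(P)\}$, shows that
\[
2\min\{\delta(p),l(P)\}\leq w_G(X_P,T_p)\leq2\delta(p)\qquad\text{for all }p\in\Int P.
\]
All the balls which we construct lie in the open orbit of $X_P$.
\end{rem}

\begin{ex}
Let $P=\{u\in\R^n\mid u_i\geq0,\ \sum_iu_i\leq1\}$, so that $X_P=\PP^n$. Then
\[
w_G(\PP^n,T_p)=2\min\Bigl\{p_1,\dots,p_n,1-\sum_ip_i\Bigr\}.
\]
At the barycenter this is the value $2/(n+1)$ for the Clifford torus obtained in \cite{BC1,Bu}.
\end{ex}

\begin{ex}\label{ex_cubic}
Let $\Delta=\Conv((1,0),(0,1),(-1,-1))\subset\R^2$. For $0<t<1/2$, set
\[
P_t=\{(x,y)\in\Delta\mid\abs{x},\abs{y},\abs{x-y}\leq1-t\}.
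\]
This is a Delzant polygon with three edges of length $1-2t$ and six edges of length $t$, and $\delta(0)=1-t$.
The surface $X_{P_t}$ is the minimal resolution of a cubic surface with three $A_2$ singularities, so its anticanonical divisor is nef but not ample.
The volume of $X_{P_t}$ is the area of $P_t$, which is less than $3/2$, while $B(c)$ has volume $c^2/2$.
For $t\leq1/8$, we therefore have
\[
w_G(X_{P_t},T_0)\leq\sqrt3<2\delta(0).
\]
Thus ``Fano'' cannot be replaced by ``weak Fano'' in Theorem \ref{thm_main} (a).
\end{ex}

\section{Gromov widths of toric manifolds}\label{sec_absolute}

For the upper bounds in this section, we use the inequality
\begin{equation}\label{eq_width}
w_G(X_P)\leq\wid(P),
\end{equation}
which holds for every Delzant polytope $P$ by \cite[Corollary 3.8]{BCF}.

\begin{proof}[Proof of Corollary \ref{cor_fano}]
By Theorem \ref{thm_main}, we have $w_G(X_P)\geq w_G(X_P,T_p)=2\delta(p)$ for every $p\in\Int P$.
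If $P$ is monotone, taking $p=0$ gives $w_G(X_P)\geq2$.
If in addition $v_j=-v_i$ for some $i,j$, then $\pair{P}{v_i}=[-1,1]$.
Hence $w_G(X_P)\leq2$ by \eqref{eq_width}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_gap}]
Fix a vertex $u$ with primitive edge vectors $e_1,\dots,e_n$.
Since $P$ is a lattice polytope, it contains the segments $[u,u+e_j]$.
So $w_G(X_P)\geq1$ by the result \cite[Corollary 2.3]{It2} stated in Remark \ref{rem_ito}.
If $\wid(P)=1$, equality follows from \eqref{eq_width}.

Otherwise $\wid(P)\geq2$, as $\wid(P)$ is a positive integer.
For each $j$, apply Lemma \ref{lem_edge} with $\rho=1$.
In case (1), $P$ contains a translate of $[0,2e_j]$.
In case (2), we have $0\leq\ell_j\leq l$ on $P$, so $l\geq\wid(P)\geq2$, and the edge itself contains such a translate.
Applying \cite[Corollary 2.3]{It2} to these $n$ segments, we conclude that $w_G(X_P)\geq2$.
\end{proof}

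\end{document}
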